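\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[top=2.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZF}{\mathbb ZF}
\newcommand{\oZF}{\overline{\mathbb ZF}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\KMW}{\mathrm K^{\mathrm{MW}}}
\newcommand{\bK}{\mathbf K}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

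\title[Framed correspondences and Milnor--Witt $K$-theory]{Framed correspondences and Milnor--Witt $K$-theory by polynomial homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isomorphism $\KMW_n(k)\simeq H^0(\ZF(\Delta^\bullet_k,\Gm^{\wedge n}))$, $n\geq0$, due to Neshitov in characteristic zero and to Druzhinin and Kylling for perfect fields of odd characteristic. The proof works over every field. The Milnor--Witt relations and the surjectivity are obtained from explicit homotopies of polynomials. Neither the motivic stable homotopy category nor transfers in Milnor--Witt $K$-theory appear in them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framed correspondences and Milnor--Witt $K$-theory}
Voevodsky's framed correspondences \cite{Voev} give a geometric model for stable motivic homotopy groups. For a perfect field $k$ and $n\geq0$ one has
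\begin{equation}\label{eq:comp}
[\pt_+,\Gm^{\wedge n}]_{\mathbf{SH}(k)}\simeq H^0(\ZF(\Delta^\bullet_k,\Gm^{\wedge n})).
\end{equation}
This is a theorem of Garkusha and Panin \cite{GP}, extended to finite fields in \cite{DK} and \cite[Appendix B]{EHKSY}. The right hand side is given by an isomorphism of graded rings
\begin{equation}\label{eq:main}
\Psi\colon\KMW_{\geq0}(k)\xrightarrow{\ \simeq\ }H^0(\ZF(\Delta^\bullet_k,\Gm^{\wedge *})).
\end{equation}
Neshitov \cite{Nesh} proved \eqref{eq:main} in characteristic zero, and Druzhinin and Kylling \cite[Theorem 5.1]{DK} proved it for perfect fields of characteristic different from two. Together the two isomorphisms recover Morel's computation \cite{Mor12} of these homotopy groups.

The subject of this paper is a simpler proof of \eqref{eq:main}, see Theorem \ref{th:main}. We neither use nor reprove \eqref{eq:comp} or the other results on framed motives in \cite{DK}. The base field enters as follows.
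\begin{itemize}
\item In Sections \ref{sect:traces}, \ref{sect:relations}, \ref{sect:symbols} and \ref{sect:moving} it is arbitrary.
\item In Section \ref{sect:iso} a left inverse of $\Psi$ is constructed over a perfect field. Injectivity over other fields follows by a limit argument.
\end{itemize}

\subsection{Ingredients and simplifications}
We keep Neshitov's plan: construct $\Psi$, construct a left inverse, and prove surjectivity by a moving lemma and transfers. Here is what changes in each step.

1. ({\bf Steinberg relation}) In \cite{DK} this relation is imported from $\mathbf{SH}(k)$, where it is due to Hu and Kriz \cite{HK}. This requires \eqref{eq:comp}, and hence the theory of framed motives. We prove it directly, by comparing traces along three polynomials of degrees $1$, $2$ and $3$ (Lemma \ref{lm:Steinberg}). The formula for $[ab]$ comes from one homotopy of quadratic polynomials (Lemma \ref{lm:log}). No genericity assumptions or case distinctions occur.

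2. ({\bf transfers}) In \cite{Nesh} and \cite{DK} the framed transfers are compared with the transfers on $\KMW_*$. The comparison passes to fields with no extensions of degree prime to a given prime, and it uses a separate computation in weight zero. We omit it entirely. It suffices to know that the image of $\Psi$ is closed under traces. A lemma of Becher reduces this to symbols of small total degree, and for these a linear homotopy gives the defining polynomial a rational root (Lemma \ref{lm:closed}).

3. ({\bf moving lemma}) In \cite{DK} the framing functions are moved one at a time along singular projective curves. We move them all at once in affine space, by one dimension count and one linear homotopy (Lemma \ref{lm:moving}). The finite descent reduces to the identity $(d+1)_\epsilon=1+\la-1\ra d_\epsilon$.

4. ({\bf left inverse}) In place of pushforwards of twisted Chow--Witt groups we take a coefficient in the cohomology of $(\PP^1)^m$. This uses homotopy invariance and contraction for the sheaves of Milnor--Witt $K$-theory, stated as Theorem \ref{th:Morel}. It is the only deep result that we quote, and it is needed only for injectivity. It belongs to the foundations of the Chow--Witt theory that \cite{Nesh} and \cite{DK} use at the same point.

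\subsection{Characteristic two}
Nothing below distinguishes characteristic two. As is already pointed out in \cite{DK}, a left inverse built on Morel's sheaves shares part of its foundations with Morel's own computation. We make no claim of independence from those foundations.

\subsection{Other work}
The generality of Theorem \ref{th:main} is not new. Druzhinin \cite{Dr} treats arbitrary fields, deriving the Steinberg relation from Zariski excision and retaining the transfers on $\KMW_*$. He also observes that strict homotopy invariance yields a left inverse. Ormsby \cite{Orm} has recently given a simple proof for $n=0$ over infinite perfect fields of characteristic different from two, based on theorems of Scheja--Storch, Harder and Cazanave.

Several of our steps adapt known ideas.
\begin{itemize}
\item The elementary moves of Section \ref{sect:traces} and the reduction to level one are essentially in \cite{Nesh}; see also \cite{Orm}.
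\item The homotopy in Lemma \ref{lm:log} was suggested by Cazanave's description of rational functions by B\'ezout forms \cite{Caz}. Traces along root extractions are used for the Steinberg relation in motivic cohomology in \cite[Lecture 5]{MVW}.
\item Lemma \ref{lm:Becher} is the Milnor--Witt version of Becher's sharpening \cite{Bec} of a lemma of Bass and Tate \cite{BT}. We include a proof.
\item Prescribing the leading forms of a framing by changing it modulo the square of its ideal occurs in \cite{DK}, and is the ``re-topping'' of \cite{Orm}. Keeping the equations fixed along the boundary is familiar from \cite[Proposition 2.3]{BEHKSY}. Lemma \ref{lm:moving} combines the two. Descent along extensions of coprime degrees is from \cite{DK} and \cite{EHKSY}.
\end{itemize}

\subsection{Notation and conventions}
Let $X,Y\in\Sm_k$. A \emph{framed correspondence} $c=(Z,U,\phi,g)$ of level $m$ from $X$ to $Y$ consists of a closed subset $Z\subset\A^m_X$ finite over $X$, an \'etale neighbourhood $U\to\A^m_X$ of $Z$, functions $\phi=(\phi_1,\dots,\phi_m)$ on $U$ with common zero set $Z$, and a morphism $g\colon U\to Y$. Refining $U$ does not change $c$. If $U$ is a Zariski neighbourhood we write $(Z,\phi,g)$. The composite with $(Z',U',\phi',g')$ is $(Z\times_YZ',U\times_YU',(\phi,\phi'),g')$, and external products are defined in the same way.

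The group $\ZF_m(X,Y)$ is generated by these correspondences, subject to additivity for disjoint decompositions of $Z$. The stabilisation $\sigma$ appends a coordinate $y$ and the function $y$, and $\ZF(X,Y)=\varinjlim_\sigma\ZF_m(X,Y)$. Let $\oZF(X,Y)$ be the cokernel of $i_0^*-i_1^*\colon\ZF(X\times\A^1,Y)\to\ZF(X,Y)$. We put
\[
\cH_n(X)=H^0(\ZF(\Delta^\bullet\times X,\Gm^{\wedge n})),\qquad \cH_n(k)=\cH_n(\Spec k).
\]
This is the quotient of $\oZF(X,\Gm^n)$ by the correspondences in which some coordinate of $g$ is $1$. The letter $t$ always denotes the homotopy parameter. Polynomials over $\cO(X)$ are called \emph{coprime} if they have no common zero in $\A^1_X$.

For a commutative ring $A$, the graded ring $\KMW_*(A)$ is generated by a central element $\eta$ of degree $-1$ and elements $[u]$ of degree $1$, $u\in A^\times$, with relations
\begin{equation}\label{eq:MW}
[u][1-u]=0\ \ (u,1-u\in A^\times),\qquad [uv]=[u]+[v]+\eta[u][v],\qquad \eta(2+\eta[-1])=0.
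\end{equation}
Put $\la u\ra=1+\eta[u]$. Then $\la uv\ra=\la u\ra\la v\ra$, so for $n\geq0$ the group $\KMW_n(A)$ is generated by the elements $\la u\ra[g_1]\cdots[g_n]$. Over a field we also use the elementary identities \cite[\S3.1]{Mor12}
\begin{equation}\label{eq:elem}
[1]=0,\qquad\la u^2\ra=1,\qquad[u][u]=[u][-1],\qquad\alpha\beta=(-\la-1\ra)^{\deg\alpha\deg\beta}\beta\alpha.
\end{equation}

\section{Traces along monic polynomials}\label{sect:traces}

In this section we collect the rules with which all later computations are made.

\begin{lemma}\label{lm:moves}
The class of $c=(Z,U,\phi,g)$ in $\oZF(X,Y)$ is unchanged by the following operations.
\begin{enumerate}[label=\rm(\alph*)]
\item Composing $U\to\A^m_X$ with a shear $x_i\mapsto x_i+P$, where $P$ is a polynomial in the other coordinates.
\item Multiplying the column $\phi$ by an elementary matrix over $\cO(U)$.
\item Applying the same permutation to the coordinates and to the functions $\phi_i$.
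\item For $X=\pt$, $Y=\Gm^n$ and $U$ affine: changing $\phi$ modulo the ideal $(\phi)^2$, changing $g$ without changing $g|_Z$, and shrinking $U$ accordingly.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), multiply $P$, respectively the off-diagonal entry, by $t$.

For (c), pass to $\sigma c$. A permutation matrix is a product of elementary matrices and $\diag(1,\dots,1,\pm1)$. Changing the sign of both the last coordinate and the last function of $\sigma c$ gives an isomorphic correspondence. The elementary factors act trivially by (a) and (b).

For (d), write the new data as $(1+M)\phi$ and $g'$, where $M$ has entries in $(\phi)$. Take the homotopy given by $(1+tM)\phi$ and $(1-t)g+tg'$, on the open subset of $U\times\A^1$ where $\det(1+tM)$ and the coordinates of $(1-t)g+tg'$ are invertible. This subset contains $Z\times\A^1$.
\end{proof}

By (c), composition and external product are compatible with $\sigma$, so they descend to $\oZF$. The external product followed by restriction to the diagonal makes $\cH_*(X)$ a graded ring, and $\cH_0(X)$ is central, again by (c).

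\begin{definition}
For a unit $u$ on $X$, let $[u]\in\cH_1(X)$ be the class of the morphism $u\colon X\to\Gm$, and let $\la u\ra\in\cH_0(X)$ be the class of the function $ux$ on $\A^1_X$. A \emph{symbol} is a class $\la u\ra[g_1]\cdots[g_n]$. We write $\cS_*(X)\subset\cH_*(X)$ for the subgroup generated by symbols.
\end{definition}

Clearly $[1]=0$ and $\la1\ra=1$. The matrix $\diag(u,u^{-1})$ is a product of elementary matrices, so by (b) a unit may be moved from one framing function to another. In particular $\la u\ra\la v\ra=\la uv\ra$, and $\cS_*(X)$ is a subring.

\begin{definition}
Let $F\in\cO(X)[x]$ be monic, and let $V\subset\A^1_X$ be an open neighbourhood of $Z(F)$. The \emph{trace} $\tr_F\colon\cH_*(V)\to\cH_*(X)$ is composition with the correspondence $(Z(F),F,\id_V)$ from $X$ to $V$.
\end{definition}

Traces commute with shrinking $V$ and with base change in $X$. Moving a unit $u\in\cO(V)^\times$ as above gives
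\begin{equation}\label{eq:twist}
\tr_F(\la u\ra\alpha)=\alpha\circ(Z(F),uF,\id_V).
\end{equation}

\begin{lemma}\label{lm:trace}
Traces have the following properties.
\begin{enumerate}[label=\rm(T\arabic*)]
\item $\tr_F$ is a homomorphism of $\cH_*(X)$-bimodules.
\item If $F_1,F_2$ are monic and coprime, then $\tr_{F_1F_2}\alpha=\tr_{F_1}(\la F_2\ra\alpha)+\tr_{F_2}(\la F_1\ra\alpha)$.
\item Let $F,F'$ be monic of the same degree and coprime to $G$, with $F\equiv F'\bmod G$. Then $\tr_F\alpha=\tr_{F'}\alpha$ for all $\alpha\in\cH_*(\A^1_X-Z(G))$.
\item The trace of a symbol $\la u\ra[g_1]\cdots[g_n]$ depends only on the restrictions of $u,g_1,\dots,g_n$ to $Z(F)_{\mathrm{red}}$.
\item $\tr_{x-a}\alpha=\alpha|_{x=a}$ for every $\alpha\in\cS_*(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (T1), the correspondences to be compared differ at most by a permutation as in Lemma \ref{lm:moves}(c). Property (T2) follows from additivity and \eqref{eq:twist}. For (T3), take the trace along $(1-t)F+tF'$, which is monic and coprime to $G$. For (T4), interpolate linearly between two choices of entries; the interpolations are invertible near $Z(F)\times\A^1$. For (T5), properties (T4) and (T1) reduce us to $\alpha=1$, and $\tr_{x-a}1=\tr_x1=1$ by (T3) with $G=1$.
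\end{proof}

Put $d_\epsilon=\tr_{x^d}1$. By (T3), $\tr_F1=d_\epsilon$ for every monic $F$ of degree $d$. Applying (T2) and (T4) to $x^d(x-1)$, we get
\begin{equation}\label{eq:descent}
(d+1)_\epsilon=1+\la-1\ra d_\epsilon.
\end{equation}
In particular $h:=2_\epsilon$ equals $1+\la-1\ra$.

\section{Milnor--Witt relations for framed correspondences}\label{sect:relations}

In this section we construct $\Psi$. The scheme $X\in\Sm_k$ is arbitrary. This matters, because each relation, once proved, is applied to the coordinate $x$ on open subsets of $\A^1_X$.

\begin{lemma}\label{lm:log}
For units $a,b$ on $X$ we have
\[
\la a\ra h=h,\qquad \la-a\ra[a]=[a],\qquad [ab]=[a]+\la a\ra[b],\qquad \tr_{x^2+a}[x]=\la-1\ra[a].
\]
\end{lemma}
\begin{proof}
First, $h=\tr_{x(x-a)}1=\la-a\ra+\la a\ra=\la a\ra h$. Next put
\[
w=1-tx/a,\qquad g=x+tbw,\qquad F=x^2+abw-tag=(x-ta)g+abw^2.
\]
The first expression shows that $F$ is monic quadratic in $x$. The second shows that $F$ and $g$ are coprime: at a common zero we would have $w=0$, hence $x=0$, hence $w=1$. So $\tr_F[g]\in\cH_1(X\times\A^1)$ is defined. At $t=0$ we have $F=x^2+ab$ and $g=x$. At $t=1$ we have $F=x(x-a)$, $g(0)=b$ and $g(a)=a$. By (T2) and (T5),
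\[
\tr_{x^2+ab}[x]=\la-a\ra[b]+\la a\ra[a].
\]
Replacing $(a,b)$ by $(1,ab)$ shows that the left hand side equals $\la-1\ra[ab]$. This is the last formula. Multiplying by $\la-1\ra$ gives $[ab]=\la a\ra[b]+\la-a\ra[a]$. The case $b=1$ is the second formula, and the third follows.
\end{proof}

\begin{lemma}\label{lm:norm}
Let $F$ be monic of degree $m\in\{1,2,3\}$, with $F(0)=(-1)^ma$ for a unit $a$. Then $\tr_F[x]=\la-1\ra^{m-1}[a]$.
\end{lemma}
\begin{proof}
By (T3) with $G=x$, it suffices to treat one such $F$ for each $m$. For $m=1,2$ use (T5) and Lemma \ref{lm:log}. For $m=3$ take $F=(x-a)Q$ with $Q=1+x(x-a)$. On $Z(Q)$ we have $x-a=-1/x$, and $\la-1/x\ra[x]=[x]$ by Lemma \ref{lm:log}. Hence
\[
\tr_F[x]=[a]+\tr_Q[x]=[a]+\la-1\ra[1]=[a].\qedhere
\]
\end{proof}

\begin{lemma}[Steinberg relation]\label{lm:Steinberg}
If $a$ and $1-a$ are units on $X$, then $[a][1-a]=0$.
\end{lemma}
\begin{proof}
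Write $s(a)=[a][1-a]$. For $m=1,2,3$ consider the monic polynomials
\[
F_m=(-1)^m\big((1-x)^m-(1-a)\big),\qquad F_m(0)=(-1)^ma,\qquad F_m(1)=(-1)^{m+1}(1-a).
\]
On $Z(F_m)$ we have $(1-x)^m=1-a$. So Lemma \ref{lm:norm}, (T1) and (T4) give
\begin{equation}\label{eq:root}
\la-1\ra^{m-1}s(a)=\tr_{F_m}\big([x][(1-x)^m]\big).
\end{equation}
By Lemma \ref{lm:log}, $[(1-x)^2]=h[1-x]$. The case $m=2$ therefore shows that $s(a)$ is a multiple of $h$. Hence $\la u\ra s(a)=s(a)$ for every unit $u$ on $X$.

Since $X$ and $a$ were arbitrary, we also have $\la u\ra s(x)=s(x)$ for every unit $u$ on any open subset of $\A^1_X-Z(x(x-1))$. For monic $F$ coprime to $x(x-1)$ put $I(F)=\tr_Fs(x)$. The twists in (T2) now disappear, so $I(FQ)=I(F)+I(Q)$ when $F$ and $Q$ are coprime. Likewise $[x][(1-x)^m]=m\,s(x)$, and \eqref{eq:root} becomes
\begin{equation}\label{eq:123}
s(a)=I(F_1)=2I(F_2)=3I(F_3).
\end{equation}

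Put $P=x(x-1)F_1F_2F_3$, $Q=xP-1$ and $Q'=P+1$. Both $Q$ and $Q'$ are monic and coprime to $P$. For $m=1,2$ the polynomials $F_mQ$ and $F_{m+1}Q'$ have the same degree. They are congruent modulo $x(x-1)$, since $F_{m+1}\equiv-F_m$. By (T3),
\[
I(F_1)-I(F_2)=I(Q')-I(Q)=I(F_2)-I(F_3).
\]
Thus $I(F_3)=2I(F_2)-I(F_1)=0$, and $s(a)=0$ by \eqref{eq:123}.
\end{proof}

\begin{lemma}\label{lm:Psi}
There is a homomorphism of graded rings $\Psi\colon\KMW_{\geq0}(\cO(X))\to\cH_*(X)$ with $\Psi([u])=[u]$ and $\Psi(\la u\ra)=\la u\ra$. Its image is $\cS_*(X)$.
\end{lemma}
\begin{proof}
The class $(\la y_0\ra-1)[y_1]\cdots[y_n]\in\cH_n(\Gm^{n+1})$ vanishes on each subscheme $y_i=1$. Composition with it is therefore an $\cH_0(X)$-linear map $\eta\colon\cH_{n+1}(X)\to\cH_n(X)$. On a product $[u_0]\cdots[u_n]$ this map replaces $[u_0]$ by $\la u_0\ra-1$. By Lemma \ref{lm:log},
\begin{equation}\label{eq:eta}
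(\la u\ra-1)[v]=[uv]-[u]-[v]=[u](\la v\ra-1).
\end{equation}
So we may equally well replace any other factor, and $\eta^r$ replaces any $r$ factors of our choice.

For $n\geq0$, the group $\KMW_n$ is generated by the monomials $\eta^r[u_1]\cdots[u_{n+r}]$. Its relations are those of \eqref{eq:MW}, multiplied on both sides by monomials. Send such a monomial to $\eta^r([u_1]\cdots[u_{n+r}])\in\cH_n(X)$. This assignment is multiplicative, because the replaced factors may be chosen freely. It respects the first relation by Lemma \ref{lm:Steinberg} and the second by \eqref{eq:eta}. A multiple of the third relation of degree $n\geq0$ is sent to $\eta^{r+1}(h[u_0]\cdots[u_{n+r}])$ for some $r\geq0$. This vanishes since $h(\la u_0\ra-1)=0$.
\end{proof}

\section{Traces of symbols over a field}\label{sect:symbols}

In this section we show that traces preserve $\cS_*$. To apply (T3) we need symbols whose entries have total degree less than that of the defining polynomial. The first lemma supplies them.

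\begin{lemma}[cf.\ \cite{Bec}]\label{lm:Becher}
Let $q\in k[x]$ be irreducible of degree $d$, and let $L=k[x]/(q)$. The group $\KMW_*(L)$ is generated by the monomials $\eta^r[a_1]\cdots[a_s][f_1]\cdots[f_l]$, where $r,s,l\geq0$, $a_i\in k^\times$, and the $f_j$ are monic irreducible polynomials with
\[
\deg f_1\leq d/2,\qquad\deg f_{j+1}\leq(\deg f_j)/2.
\]
\end{lemma}
\begin{proof}
If $f$ is irreducible of degree $e$ and $g$ is coprime to $f$, then we can write
\begin{equation}\label{eq:pade}
gv=u+fw,\qquad u,v\neq0,\qquad\deg u,\deg v\leq e/2.
\end{equation}
Indeed, the pairs $(u,v)$ with this degree bound form a space of dimension greater than $e$. So some nonzero pair satisfies $gv\equiv u\bmod f$, and if one of $u,v$ were zero, both would be.

For $0\leq e<d$ let $R_e\subset\KMW_*(L)$ be the subring generated by $\eta$ and the $[f]$ with $f\neq0$ and $\deg f\leq e$. By \eqref{eq:MW} and \eqref{eq:elem}, the elements $u\in L^\times$ with $[u]\in R_e$ form a group, and for them $\la u\ra$ is a unit of $R_e$. So \eqref{eq:pade} with $f=q$ gives $R_{\lfloor d/2\rfloor}=\KMW_*(L)$. The ring $R_0$ is the image of $\KMW_*(k)$. The lemma therefore follows by induction from the equality
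\[
R_e=B+\sum_f[f]C,\qquad B=R_{e-1},\quad C=R_{\lfloor e/2\rfloor}\subset B,\quad1\leq e<d,
\]
where $f$ runs over the monic irreducible polynomials of degree $e$. We prove it in two steps, reordering factors by \eqref{eq:elem}.

First, $R_e=B+\sum_f[f]B$. The ring $R_e$ is generated by $B$ and the $[f]$, so it suffices to show that the right hand side contains every product $[f][f']$. If $f=f'$, this product is $[f][-1]$. Otherwise $g=f-f'$ has degree less than $e$, and the Steinberg relation gives
\[
0=[f/g][-f'/g]=\big([1/g]+\la1/g\ra[f]\big)\big([-1/g]+\la-1/g\ra[f']\big).
\]
Expanding proves the assertion.

Second, $[f]B\subset B+[f]C$. It suffices to show that $[f][g]\in B+[f]C$ for $g\neq0$ of degree less than $e$, since then $B+[f]C$ is a $B$-module. Choose $u,v,w$ as in \eqref{eq:pade}; then $\deg w<e$. We have
\[
[g]=[u/v]+\la u/v\ra[gv/u],\qquad[u/v]\in C,
\]
so it remains to see that $[f][gv/u]\in B$. If $w=0$, then $[gv/u]=0$. Otherwise $gv/u-fw/u=1$, and the claim follows from
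\[
0=[-fw/u][gv/u]=\big([-w/u]+\la-w/u\ra[f]\big)[gv/u].\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:closed}
Let $F\in k[x]$ be monic, and let $V$ be a neighbourhood of $Z(F)$ in $\A^1_k$. Then $\tr_F\cS_*(V)\subset\cS_*(k)$.
\end{lemma}
\begin{proof}
We use induction on $\deg F$; the linear case is (T5). If $F$ has two distinct monic irreducible factors, (T2) reduces the degree. So let $F=q^m$, with $q$ irreducible of degree $d$ and $md\geq2$.

Suppose $d=1$. By (T4) we may take a symbol with constant entries. By (T3) we may then replace $F$ by $x^{m-1}(x-1)$, which has been treated.

Suppose $d\geq2$, and put $L=k[x]/(q)$. Given a monomial of $\KMW_n(L)$, lift its entries to units near $Z(q)$ and apply $\tr_F\circ\Psi$. By (T4) the result does not depend on the lifts. Each relation in \eqref{eq:MW} also lifts to a neighbourhood of $Z(q)$. We obtain a homomorphism $\KMW_n(L)\to\cH_n(k)$ whose image contains $\tr_F\cS_n(V)$.

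It is thus enough to consider $\tr_F\alpha$, where $\alpha$ is the image under $\Psi$ of a monomial from Lemma \ref{lm:Becher}. Then $\alpha\in\cS_n(\A^1-Z(G))$ with $G=f_1\cdots f_l$. The degree bounds show that $\deg G<d$ and that at most one $f_j$ is linear. So $G$ is coprime to $F$, and $G(c)\neq0$ for some $c\in\{0,1\}$. By (T3),
\[
\tr_F\alpha=\tr_{F'}\alpha,\qquad F'=F-\frac{F(c)}{G(c)}\,G.
\]
Since $F'(c)=0$, either $F'$ has two distinct monic irreducible factors or it is a power of $x-c$. Both cases have been treated.
\end{proof}

\section{Proof of the isomorphism $\KMW_n\simeq H^0(\ZF(\Delta^\bullet,\Gm^{\wedge n}))$}\label{sect:iso}

\begin{theorem}\label{th:main}
For every field $k$, the map
\[
\Psi\colon\KMW_{\geq0}(k)\to H^0(\ZF(\Delta^\bullet_k,\Gm^{\wedge *}))
\]
is an isomorphism of graded rings. It sends $[a_1]\cdots[a_n]$ to the class of the morphism $(a_1,\dots,a_n)\colon\pt\to\Gm^n$.
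\end{theorem}
\begin{proof}
The ring homomorphism $\Psi$ is given by Lemma \ref{lm:Psi}, and its image is $\cS_*(k)$. By Lemmas \ref{lm:moving} and \ref{lm:levelone} of the next section, $\cH_n(k)$ is generated by traces of symbols. These lie in $\cS_n(k)$ by Lemma \ref{lm:closed}, so $\Psi$ is surjective. It is injective by Lemma \ref{lm:inj} below.
\end{proof}

For injectivity we quote the standard fact that unramified Milnor--Witt $K$-theory is a homotopy module. See \cite[\S3.2 and Chapter 5]{Mor12} and \cite{Mor04}; another treatment is \cite{Feld}, and for the form of (K3) used here see also \cite{Ler}. All cohomology is taken in the Nisnevich topology.

\begin{theorem}[Morel]\label{th:Morel}
Let $k$ be perfect. There is a Nisnevich sheaf of graded rings $\bK_*$ on $\Sm_k$ with the following properties.
\begin{enumerate}[label=\rm(K\arabic*)]
\item For connected $X$, the ring $\bK_*(X)$ is a subring of $\KMW_*(k(X))$. It contains $\eta$ and the $[u]$ with $u\in\cO(X)^\times$, and these elements are compatible with pullbacks.
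\item The pullback $H^i(X,\bK_j)\to H^i(X\times\A^1,\bK_j)$ is an isomorphism for all $i,j$.
\item If $x$ is the coordinate on $\Gm$, then $(\alpha,\beta)\mapsto\alpha+\beta[x]$ is an isomorphism
\[
H^i(X,\bK_j)\oplus H^i(X,\bK_{j-1})\to H^i(X\times\Gm,\bK_j)\qquad\text{for all }i,j.
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lm:Phi}
Let $k$ be perfect and $X\in\Sm_k$. There are homomorphisms $\Phi\colon\cH_n(X)\to\bK_n(X)$ that send each symbol $\la u\ra[g_1]\cdots[g_n]$ to the element with the same name.
\end{lemma}
\begin{proof}
Let $\tau=\partial[x]\in H^1_{\{0\}}(\A^1,\bK_1)$, and let $\xi$ be its image in $H^1(\PP^1,\bK_1)$. By (K2), (K3) and the localisation sequence, multiplication by $\tau$ is an isomorphism
\[
H^{i}(X,\bK_{j})\to H^{i+1}_{X\times0}(X\times\A^1,\bK_{j+1}).
\]
By (K2), the localisation sequence of $X\times0\subset X\times\PP^1$ splits. So $H^*(X\times\PP^1,\bK_*)$ is a free left $H^*(X,\bK_*)$-module with basis $1,\xi$. By iteration, $H^*(X\times(\PP^1)^m,\bK_*)$ is free on the products $\xi_{i_1}\cdots\xi_{i_r}$ with $i_1<\dots<i_r$.

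Let $c=(Z,U,\phi,g)$ be a correspondence of level $m$ from $X$ to $\Gm^n$. Since $Z$ is finite over $X$, it is closed in $X\times(\PP^1)^m$. By Nisnevich excision we obtain a class
\[
[g_1]\cdots[g_n]\cdot\phi_1^*\tau\cdots\phi_m^*\tau\in H^m_Z(U,\bK_{n+m})=H^m_Z(X\times(\PP^1)^m,\bK_{n+m}).
\]
Forget the support, and let $\Phi(c)\in\bK_n(X)$ be the coefficient of $\xi_1\cdots\xi_m$.

This element is independent of $U$, additive for disjoint decompositions of $Z$, and zero if some $g_i=1$. Passing to $\sigma c$ multiplies the class on the right by $\xi_{m+1}$, so $\Phi(\sigma c)=\Phi(c)$. The construction commutes with pullback in $X$, so it is homotopy invariant by (K2). Thus $\Phi$ is defined on $\cH_n(X)$.

A symbol is represented by $(X\times0,ux,g)$. We have
\[
(ux)^*\tau=\partial\big([u]+\la u\ra[x]\big)=\la u\ra\tau,
\]
which gives the stated value.
\end{proof}

\begin{lemma}\label{lm:inj}
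The map $\Psi\colon\KMW_n(k)\to\cH_n(k)$ is injective for every field $k$ and every $n\geq0$.
\end{lemma}
\begin{proof}
If $k$ is perfect, then $\Phi\Psi=\id$. In general, $k$ is the filtered union of its subrings $A$ that are smooth over the prime field. Suppose $\Psi(\alpha)=0$. This equality involves finitely many units, correspondences and homotopies, all given by data of finite presentation. So for some $A$, the element $\alpha$ comes from $\alpha_A\in\KMW_n(A)$ with $\Psi(\alpha_A)=0$ in $\cH_n(\Spec A)$. By Lemma \ref{lm:Phi} over the prime field, $\alpha_A$ vanishes in $\KMW_n(\operatorname{Frac}A)$. Hence $\alpha=0$.
\end{proof}

\section{Moving lemma}\label{sect:moving}

In this section we show that $\cH_n(k)$ is generated by traces of symbols. Following \cite{Nesh}, we call a correspondence $(Z,U,\phi,g)$ from $\pt$ \emph{simple} if the scheme $\{\phi=0\}$ is \'etale over $k$.

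\begin{lemma}\label{lm:moving}
The group $\cH_n(k)$ is generated by simple correspondences.
\end{lemma}
\begin{proof}
Let $\cH'$ be the subgroup they generate. Let $c=(Z,U,\phi,g)$ have level $m\geq1$ and nonempty support. The scheme $\{\phi=0\}$ and its infinitesimal neighbourhoods in $U$ embed in $\A^m$. Let $J\subset k[x_1,\dots,x_m]$ be the ideal of this scheme. By Lemma \ref{lm:moves}(d) we may assume that the $\phi_i$ and $g_j$ are polynomials and that $U$ is a Zariski neighbourhood. The polynomial $G=g_1\cdots g_n$ has no zero on $Z$.

Choose $N$ such that the $\phi_i$, the polynomial $G$ and a set of generators of $J^2$ all have degree less than $N-1$. As $J^2$ has finite codimension, for large $N$ it also contains a monic polynomial $P_i(x_i)$ of degree $N$ for each $i$. Let $E$ and $E'$ be the spaces of polynomials of degree less than $N$ in $J^2$ and in $(G)$, respectively. For $(e,e')\in E^m\times E'^m$ put
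\[
\psi_i=\phi_i+P_i(x_i)+e_i,\qquad\psi'_i=\psi_i+e'_i.
\]
We claim that a general pair $(e,e')$ satisfies the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\psi$ has no zero on $Z(G)$;
\item the Jacobian of $\psi$ is invertible at all zeros of $\psi$ outside $Z$;
\item the Jacobian of $\psi'$ is invertible at all zeros of $\psi'$ outside $Z(G)$.
\end{enumerate}

Let $z\notin Z$ be a geometric point. Some generator $p$ of $J^2$ does not vanish at $z$, and $p,x_1p,\dots,x_mp\in E$ span the $1$-jets at $z$. So the value and the Jacobian matrix of $\psi$ at $z$ depend on $e$ through a surjective affine map. The same holds for $\psi'$ and $e'$ at points outside $Z(G)$. Failure of (i) at a given point thus has codimension $m$, while $\dim Z(G)\leq m-1$. Failure of (ii) or (iii) at a given point has codimension $m+1$, while $\dim\A^m=m$. Hence there is a nonzero polynomial $D$ on $E^m\times E'^m$, defined over $k$, such that (i)--(iii) hold wherever $D\neq0$, over any extension of $k$.

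Suppose that $D$ is nonzero at a point $(e,e')$ with coordinates in a separable field extension $K=k[y]/(q)$, where $q$ is monic of degree $d$. Lift these coordinates to $k[y]$, and consider the functions
\[
\big((1-t)\psi_1+t\psi'_1,\ \dots,\ (1-t)\psi_m+t\psi'_m,\ q(y)\big)
\]
on $\A^{m+1}\times\A^1$. Their zero scheme is finite over $\A^1$, because the $i$th function is $x_i^N$ plus terms of smaller total degree in $x_1,\dots,x_m$. It misses $Z(G)$ by (i), because $\psi'\equiv\psi\bmod G$. Together with $g$, these functions therefore define a homotopy of correspondences to $\Gm^n$.

At $t=1$ the correspondence is simple, by (iii) and the separability of $K$. At $t=0$ it is, by (ii), the sum of a simple correspondence and one supported on $Z\times Z(q)$. Since $\psi\equiv\phi\bmod J^2$, Lemma \ref{lm:moves}(d) identifies the latter with
\[
(Z\times Z(q),(\phi,q),g)=c\cdot\tr_q1=d_\epsilon c.
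\]
Thus $d_\epsilon c\in\cH'$.

If $k$ is infinite, we can take $d=1$. If $k$ is finite, every sufficiently large $d$ is possible, since $D$ does not vanish identically over a field with more than $\deg D$ elements. The group $\cH'$ is stable under $\la-1\ra$, so \eqref{eq:descent} gives
\[
c=(d+1)_\epsilon c-\la-1\ra d_\epsilon c\in\cH'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:levelone}
The class in $\cH_n(k)$ of a simple correspondence is a sum of traces of symbols.
\end{lemma}
\begin{proof}
By additivity we may assume that the support is one point $z=(z_1,\dots,z_m)\in\A^m$. Its residue field $L$ is separable over $k$. Let $\theta$ be a primitive element of $L$, with minimal polynomial $q$, and write $\theta=P(z)$ and $z_i=Q_i(\theta)$ with polynomials $P,Q_i$ over $k$. Stabilise once, with new coordinate $y$. The shear $y\mapsto y+P(x)$, followed by the shears $x_i\mapsto x_i-Q_i(y)$, moves the support to the point with maximal ideal $\mathfrak m=(x_1,\dots,x_m,q(y))$.

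Since the correspondence is simple, its framing functions form a basis of $\mathfrak m/\mathfrak m^2$ over $L$. Elementary matrices generate $\mathrm{SL}_{m+1}(L)$ and lift to $k[y]$. So modulo $\mathfrak m^2$ the framing is a product of elementary matrices over $k[y]$ applied to $(x_1,\dots,x_m,u(y)q(y))$, for some $u\in k[y]$ coprime to $q$. By Lemma \ref{lm:moves}(d) and (b), we may take the framing to be $(x_1,\dots,x_m,uq)$ and the $g_j$ to be polynomials in $y$. By Lemma \ref{lm:moves}(c), this is a stabilisation of $(Z(q),uq,g)$. Its class is $\tr_q(\la u\ra[g_1]\cdots[g_n])$ by \eqref{eq:twist}.
\end{proof}

\end{document}
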